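\documentclass{amsart}

\usepackage[text={14cm,23cm},centering,vcentering]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmA}{Theorem}
\newtheorem{theoreme}{Theorem}[section]
\newtheorem{prop}[theoreme]{Proposition}
\newtheorem{lem}[theoreme]{Lemma}
\newtheorem{cor}[theoreme]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theoreme]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\oo}{\mathscr{O}_L}
\newcommand{\os}{\mathscr{O}_{L,s}}
\newcommand{\wE}{\widetilde{E}}
\newcommand{\wo}{\widetilde{\oo}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\Laur}[1]{#1(\!(\theta^{-1})\!)}
\newcommand{\Pow}[1]{#1[\![\theta^{-1}]\!]}
\newcommand{\zz}{[\![z]\!]}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Lie}{\operatorname{Lie}}
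\newcommand{\Log}{\operatorname{Log}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\coker}{\operatorname{coker}}

\title[An elementary proof of the $P$-adic class formula]
{An elementary proof of the $P$-adic class formula for Anderson $t$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip 2pt

\begin{abstract}
In 2025, Lucas attached a $P$-adic $L$-series to every Anderson $t$-module and established a class formula for it. We give a short proof of his theorem. We write the Euler product as the determinant of one finite matrix whose entries are polynomials and logarithms of integral points. Row operations on this matrix give the $P$-adic convergence, and column operations give the class formula. Apart from the convergence of the exponential, the proof needs only linear algebra; in particular it does not assume the $\infty$-adic class formula. The results in several variables follow from the same argument.
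\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Class formulas \`a la Taelman}
In 2012, Taelman \cite{Taelman} expressed the special $L$-value of a Drinfeld $\F_q[\theta]$-module in terms of a regulator and a class module. His formula was carried over to Anderson $t$-modules by Fang \cite{Fang} and Demeslay \cite{Dem}, and to more general rings of coefficients by Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANT}. Its counterpart at a finite place $P$ is due to Angl\`es \cite{An} for the Carlitz module and to Lucas \cite{Lucas} for all Anderson $t$-modules.

Our aim is to prove Lucas's theorem from first principles. The main tool is a square matrix $\Gamma$ that records how $\theta$ acts on the $\infty$-adic points of the $t$-module modulo its integral points. The units, the class module and the $L$-series can all be read from $\theta I-\Gamma$.

\subsection{Main results}
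We first set up the statements.

Put $A=\F_q[\theta]$, $K=\F_q(\theta)$ and $K_\infty=\Laur{\F_q}$. Fix an extension $L/K$ of finite degree $n$, write $\oo$ for the integral closure of $A$ in $L$, and put $L_\infty=L\otimes_KK_\infty$. A prime always means a monic irreducible element of $A$. If $k$ is a field, the sign $\sgn(x)$ of a non-zero $x\in\Laur{k}$ is its leading coefficient. For a finitely generated torsion $k[\theta]$-module $X$, we write $[X]_{k[\theta]}$ for the monic generator of its Fitting ideal, which is the characteristic polynomial of $\theta$ on $X$.

Let $E$ be an Anderson $t$-module of dimension $d$ over $\oo$, and set $m=dn$. Thus $E$ is a homomorphism of $\F_q$-algebras
\[E:A\rightarrow M_d(\oo)\{\tau\},\qquad a\mapsto E_a=\sum_iE_{a,i}\tau^i,\]
where $\tau$ is the $q$-power map and $\partial_E(a)=E_{a,0}$ satisfies $(\partial_E(a)-aI_d)^d=0$. For an $\oo$-algebra $B$, the $A$-modules $E(B)$ and $\Lie_E(B)$ are the group $B^d$ with $a$ acting by $E_a$ and by $\partial_E(a)$ respectively. The exponential $\exp_E:\Lie_E(L_\infty)\rightarrow E(L_\infty)$ defines the unit module and the class module
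\[U(E;\oo)=\exp_E^{-1}(E(\oo)),\qquad H(E;\oo)=\frac{E(L_\infty)}{E(\oo)+\exp_E(\Lie_E(L_\infty))}.\]
The local factor at a prime $Q$ is
\[z_Q(E/\oo)=\frac{[\Lie_E(\oo/Q\oo)]_A}{[E(\oo/Q\oo)]_A}.\]

Let $z$ be a variable fixed by $\tau$. The $z$-deformation of Angl\`es and Tavares Ribeiro \cite{AT} is given by $\wE_a=\sum_iE_{a,i}z^i\tau^i$ for $a\in A$, extended linearly over $\F_q(z)$. Replacing $E$, $A$, $\oo$, $L_\infty$ above by $\wE$, $\F_q(z)[\theta]$, $\wo=\F_q(z)\otimes_{\F_q}\oo$, $L\otimes_K\Laur{\F_q(z)}$ defines $U(\wE;\wo)$, $H(\wE;\wo)$ and $z_Q(\wE/\wo)$.

Fix a prime $P$. Let $K_P$ and $\widetilde{K_P}$ be the $P$-adic completions of $K$ and $K(z)$. Let $\T_z(K_P)\subset\widetilde{K_P}$ be the Tate algebra, made of the series in $K_P\zz$ whose coefficients tend to $0$. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} below are due to Lucas: see Theorems 1, 2 and 4 in the introduction of \cite{Lucas}.

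\begin{thmA}[Theorem \ref{thm:entire}]\label{thm:A}
The product
\[L_P(\wE/\wo)=\prod_{Q\neq P}z_Q(\wE/\wo)\]
converges $z$-adically in $K\zz$, and its limit belongs to $\T_z(K_P)$.
\end{thmA}

This is the sense in which the product is shown to converge in \cite{Lucas}, and $L_P(E/\oo)\in K_P$ is by definition the value of the limit at $z=1$. The individual factors need not lie in $\T_z(K_P)$: for the Carlitz module over $A$ they are $Q/(Q-z^{\deg Q})$.

Let $\Log_{E,P}$ be the $P$-adic logarithm, whose definition is recalled in Subsection \ref{ss:log}. Given $A$-bases $\mathscr{C}$ of $\Lie_E(\oo)$ and $(u_1,\ldots,u_m)$ of $U(E;\oo)$, the $P$-adic regulator is
\[R_P(U(E;\oo))=\frac{\det_{\mathscr{C}}\left(\Log_{E,P}(\exp_E(u_1)),\ldots,\Log_{E,P}(\exp_E(u_m))\right)}{\sgn(\det_{\mathscr{C}}(u_1,\ldots,u_m))}\in K_P.\]
The same formula for $\wE$ defines $R_P(U(\wE;\wo))\in\widetilde{K_P}$.

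\begin{thmA}[Theorem \ref{thm:cf}]\label{thm:B}
For every Anderson $t$-module $E$ over $\oo$ and every prime $P$,
\begin{align*}
z_P(\wE/\wo)\,L_P(\wE/\wo)&=R_P(U(\wE;\wo)),\\
z_P(E/\oo)\,L_P(E/\oo)&=R_P(U(E;\oo))\,[H(E;\oo)]_A.
\end{align*}
\end{thmA}

Finally, let $t_1,\ldots,t_s$ be further variables fixed by $\tau$. Put $k_s=\F_q(t_1,\ldots,t_s)$, $A_s=k_s[\theta]$ and $\os=k_s\otimes_{\F_q}\oo$, and let $K_{s,P}$ be the $P$-adic completion of $k_s(\theta)$.

\begin{thmA}[Section \ref{s:variables}]\label{thm:C}
Let $E$ be an Anderson $A_s$-module over $\os$.
\begin{enumerate}
\item Theorems \ref{thm:A} and \ref{thm:B} hold with $A_s$, $k_s(\theta)$, $\os$, $K_{s,P}$ in place of $A$, $K$, $\oo$, $K_P$. The product still runs over the primes $Q\neq P$ of $A$.
\item If $E_\theta$ has coefficients in $M_d(\oo[t_1,\ldots,t_s])$, then $L_P(\wE/\widetilde{\os})$ lies in the Tate algebra over $K_P$ in $t_1,\ldots,t_s,z$. Hence $L_P(E/\os)$ lies in the Tate algebra over $K_P$ in $t_1,\ldots,t_s$.
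\end{enumerate}
\end{thmA}

All three theorems come from one identity. We construct points $x_1,\ldots,x_\ell\in\oo[z]^d$ and an $(\ell-m)\times\ell$ matrix $M$ over $A[z]$ such that, in $K\zz$,
\begin{equation}\label{eq:main}
\prod_Qz_Q(\wE/\wo)=\det\begin{pmatrix}M\\ \log_{\wE}(x_1)\ \cdots\ \log_{\wE}(x_\ell)\end{pmatrix},
\end{equation}
each logarithm being written as a column in the basis $\mathscr{C}$. Both over $\F_q(z)$ and at $z=1$, the kernel of $M$ is the unit module and its cokernel is the class module.

\subsection{Some remarks}
The proof in \cite{Lucas} starts from the $\infty$-adic class formula, which presents the $L$-series as a determinant of units divided by its sign, a polynomial in $z$. The zeros of that polynomial are possible $P$-adic poles. They are excluded by developing a theory of Stark units at each $\zeta\in\overline{\F}_q$. The class formula is then proved for $P^{-1}EP$ and transferred to $E$. In \eqref{eq:main} there is no sign to divide by, and none of these steps is needed.

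More recently, Caruso, Gazda and Lucas \cite{CGL} proved class formulas over $A[z]$ for effective Anderson motives, among them a $P$-adic one \cite[Theorem 4.10]{CGL}. They dispense with the sign by showing that the unit module is projective over the two-dimensional ring $A[z]$. Their study of this module draws on commutative algebra that includes the Quillen--Suslin theorem. We need no such structure theorem: we specialize the matrix $M$ first, and only then choose bases, over a principal ideal domain. The factor $[H(E;\oo)]_A$ appears as the determinant of a diagonal block. On the other hand, \cite{CGL} allows a general ring $A$, whereas we use $A=\F_q[\theta]$, as does \cite{Lucas}.

Several ideas below are borrowed. Proving a class formula by removing Euler factors until what remains is close to $1$ is the strategy of \cite{ANT}, revisited in \cite{CGL}; Theorem \ref{thm:euler} applies it to our determinant. Passing from $\infty$ to $P$ through formal logarithms in $K\zz$ is the method of \cite{An,Lucas}. The arguments for Corollary \ref{cor:H} and Remark \ref{rem:stark} are adapted from \cite{AT}. Taelman \cite{Taelman} already viewed the $L$-value as an infinite-dimensional determinant on $L_\infty/\oo$, and complexes computing units and classes occur in \cite{shtuka,Mornev,FMM}. Our contribution is the matrix $\Gamma$, the identity \eqref{eq:main}, and the deduction of the theorems from it.

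\section{Notation and background}\label{s:notation}

\subsection{Coordinates}\label{ss:coord}
Fix a power $e$ of $q$ with $e\geq d$. Then $\partial_E(\theta^e)=\theta^eI_d$, so $\Lie_E(\oo)$ and $\oo^d$ are the same module over $A'=\F_q[\theta^e]$. It follows that $\Lie_E(\oo)$ is finitely generated and torsion-free over $A$, hence free, of rank $m$. We fix a basis $\mathscr{C}$.

If an $A$-algebra has the form $R=A\otimes_{A'}R'$, then $\mathscr{C}$ gives an $R'$-linear identification
\[(\oo\otimes_AR)^d=\oo^d\otimes_{A'}R'=\Lie_E(\oo)\otimes_AR=R^m.\]
This applies to $K$, with $R'=\F_q(\theta^e)$, and to $k[\theta]$ and $\Laur{k}$ for an $\F_q$-algebra $k$, with $R'=k[\theta^e]$ and $k(\!(\theta^{-e})\!)$. It also applies to $K_P$ and $\widetilde{K_P}$, which have degree $e$ over the closures of $\F_q(\theta^e)$ and $\F_q(z,\theta^e)$. For the complete rings in this list, the identification is an isomorphism of free $R'$-modules of finite rank, so it changes valuations by a bounded amount. (The valuation of a vector is the least valuation of its coordinates, and on $\oo\otimes_AR$ we take coordinates in an $A$-basis of $\oo$.) The resulting $R$-module structure is therefore the usual one, which extends $\partial_E$ by continuity. We apply these identifications to power series in $z$ coefficient by coefficient.

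\emph{From now on, points are columns of length $m$. The product $ax$ of a scalar and a point refers to the action through $\partial_E$, and $\det_{\mathscr{C}}$ is the ordinary determinant.}

\subsection{Exponential and logarithm}
The following is the only result on $t$-modules that we quote.

\begin{prop}[{\cite[Proposition 2.1.4]{Anderson}}]\label{prop:exp}
There is a unique series $\exp_E=\sum_id_i\tau^i$ in $M_d(L)\{\{\tau\}\}$ with $d_0=I_d$ and $\exp_E\partial_E(a)=E_a\exp_E$ for all $a\in A$. It is entire, that is, $v_\infty(d_i)/q^i\rightarrow+\infty$.
\end{prop}

Let $\log_E=\sum_il_i\tau^i$ be the inverse series. Put $\exp_{\wE}=\sum_id_iz^i\tau^i$ and $\log_{\wE}=\sum_il_iz^i\tau^i$. These sums converge $z$-adically. They define inverse bijections of $L_\infty\zz^d=K_\infty\zz^m$, they preserve $K\zz^m$, and
\begin{equation}\label{eq:fe}
\log_{\wE}(\wE_a(x))=a\log_{\wE}(x)\qquad\text{for } a\in A[z],\ x\in K_\infty\zz^m.
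\end{equation}
We recall the standard bound on the denominators of the logarithm.

\begin{lem}\label{lem:den}
The matrix $\prod_{\nu=1}^i(\theta-\theta^{q^\nu})^e\cdot l_i$ has entries in $\oo$. In particular $v_P(l_i)\geq-ei$.
\end{lem}

\begin{proof}
The coefficient of $\tau^i$ in $\theta^e\log_E=\log_EE_{\theta^e}$ gives
\[(\theta-\theta^{q^i})^e\,l_i=\sum_{\nu<i}l_\nu\,\tau^\nu(E_{\theta^e,i-\nu}),\]
and the first claim follows by induction. The second holds because $\theta-\theta^{q^\nu}$ is squarefree.
\end{proof}

\subsection{Local factors}
Put $\Lambda=\oo[z]^d=A[z]^m$. For monic $a\in A$, let $\Lambda_a\subseteq\Lambda$ be the set of $d$-tuples of elements of the ideal $a\oo[z]$. It is stable under $\wE_\theta$, and $\Lambda/\Lambda_a$ is free of finite rank over $\F_q[z]$. Let
\[g_a=g_a(z)\in\F_q[z][\theta]=A[z]\]
be the characteristic polynomial of $\wE_\theta$ on $\Lambda/\Lambda_a$, written in the indeterminate $\theta$.

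\begin{lem}\label{lem:local}
We have $g_a(0)=a^m$ and
\[z_Q(E/\oo)=\frac{Q^m}{g_Q(1)},\qquad z_Q(\wE/\wo)=\frac{Q^m}{g_Q},\qquad\prod_{Q\mid a}z_Q(\wE/\wo)=\frac{a^m}{g_a}.\]
\end{lem}

\begin{proof}
At $z=0$ the operator $\wE_\theta$ becomes $\partial_E(\theta)$, which is the sum of $\theta I_d$ and a nilpotent operator commuting with it. Its characteristic polynomial on $(\oo/a\oo)^d$ is thus that of $\theta I_d$, namely $a^m$. The formulas for the local factors are now their definitions. For the last formula, the Chinese remainder theorem reduces us to $a=Q^\nu$. If $i\geq1$ then $\tau(\Lambda_{Q^i})\subseteq\Lambda_{Q^{i+1}}$, so $\wE_\theta$ acts on $\Lambda_{Q^i}/\Lambda_{Q^{i+1}}$ as $\partial_E(\theta)$. Hence $g_{Q^\nu}=g_Q\,Q^{m(\nu-1)}$.
\end{proof}

\section{The \texorpdfstring{$\infty$}{infinity}-adic case}\label{s:infty}

In this section $k$ is one of four $\F_q[z]$-algebras, and $\varphi$ is obtained from $\wE$ by sending $z$ to its image in $k$:
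\begin{itemize}
\item $k=\F_q[z]$ or $k=\F_q(z)$, and $\varphi=\wE$;
\item $k=\F_q$ with $z\mapsto1$, and $\varphi=E$;
\item $k=\F_q$ with $z\mapsto0$, and $\varphi=\partial_E$.
\end{itemize}
Put $V_k=(L\otimes_K\Laur{k})^d=\Laur{k}^m$, with $\tau$ acting $k$-linearly and continuously. Its integral points form $(k\otimes_{\F_q}\oo)^d=k[\theta]^m$. There is a constant $c$ such that
\begin{equation}\label{eq:est}
v_\infty(d_i\tau^i(x))\geq v_\infty(d_i)+q^i(v_\infty(x)-c)\qquad\text{for } i\geq1,\ x\in V_k.
\end{equation}
So $\exp_\varphi=\sum_id_iz^i\tau^i$ converges on $V_k$, and $\exp_\varphi(ax)=\varphi_a(\exp_\varphi(x))$ for $a\in k[\theta]$. Set
\[U_k=\exp_\varphi^{-1}(k[\theta]^m),\qquad H_k=V_k/(k[\theta]^m+\exp_\varphi(V_k)),\]
with $k[\theta]$ acting on $H_k$ through $\varphi$. For $k=\F_q(z)$ and for $z\mapsto1$, these are the unit and class modules of the Introduction.

\subsection{The matrix \texorpdfstring{$\Gamma$}{Gamma}}
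Since $v_\infty(d_i)/q^i$ is bounded below, \eqref{eq:est} provides an integer $j\geq1$ such that, in all four cases, the additive map $\exp_\varphi-\id$ raises valuations by at least $1$ on the ball $\theta^{-j}\Pow{k}^m$. By the geometric series, $\exp_\varphi$ maps this ball bijectively onto itself.

Put $h=(j-1)m$ and $\ell=h+m=jm$. Let $w_1,\ldots,w_h$ be the products of the vectors of $\mathscr{C}$ by $\theta^{-1},\ldots,\theta^{1-j}$. Cutting a Laurent series into three pieces gives
\begin{equation}\label{eq:cut}
V_k=k[\theta]^m\oplus\bigoplus_{\nu=1}^hkw_\nu\oplus\exp_\varphi\left(\theta^{-j}\Pow{k}^m\right).
\end{equation}
Inside $\Laur{k}^\ell$, consider
\[X_k=k[\theta]^h\oplus\Laur{k}^m,\qquad X_k^\circ=X_k\cap\Pow{k}^\ell=k^h\oplus\Pow{k}^m,\]
and define
\[\pi_k:X_k\rightarrow V_k,\qquad\pi_k(a_1,\ldots,a_h,b)=\sum_{\nu=1}^h\varphi_{a_\nu}(w_\nu)+\exp_\varphi(\theta^{-j}b).\]
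This map is $k[\theta]$-linear when $k[\theta]$ acts on the target through $\varphi$. By \eqref{eq:cut},
\begin{equation}\label{eq:bij}
\pi_k\text{ induces a bijection from }X_k^\circ\text{ onto }V_k/k[\theta]^m.
\end{equation}

Take $k=\F_q[z]$, and let $\varepsilon_1,\ldots,\varepsilon_\ell$ be the standard basis vectors of $\Laur{k}^\ell$. By \eqref{eq:bij}, for each $i$ there is a unique $\gamma_i\in X_k^\circ$ such that
\[x_i=\pi_k(\theta\varepsilon_i-\gamma_i)\quad\text{belongs to }\Lambda.\]
Let $\Gamma\in M_\ell(\Pow{\F_q[z]})$ be the matrix with columns $\gamma_i$, and write
\[\theta I_\ell-\Gamma=\begin{pmatrix}M\\ \theta^jN\end{pmatrix},\]
where $M$ has $h$ rows and $N$ has $m$ rows. The entries of $M$ lie in $A[z]$. Since $\ell=jm$, we have
\begin{equation}\label{eq:D}
D:=\det\begin{pmatrix}M\\ N\end{pmatrix}=\det(I_\ell-\theta^{-1}\Gamma)\in1+\theta^{-1}\Pow{\F_q[z]}.
\end{equation}
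We view $\Laur{\F_q[z]}$, which is the Tate algebra $\T_z(K_\infty)$, as a subring of $K_\infty\zz$.

\begin{lem}\label{lem:D}
We have $D=\det\begin{pmatrix}M\\ \log_{\wE}(x_1)\ \cdots\ \log_{\wE}(x_\ell)\end{pmatrix}$. In particular $D\in K\zz$.
\end{lem}

\begin{proof}
Let $N_i$ be the $i$th column of $N$. By definition $x_i=\sum_\nu\wE_{M_{\nu i}}(w_\nu)+\exp_{\wE}(N_i)$, so \eqref{eq:fe} gives
\[\log_{\wE}(x_i)=\sum_\nu M_{\nu i}\log_{\wE}(w_\nu)+N_i.\]
The block of logarithms is therefore $WM+N$, where $W$ has columns $\log_{\wE}(w_\nu)$. Adding $WM$ to $N$ does not change the determinant \eqref{eq:D}.
\end{proof}

For instance, for the Carlitz module over $A$ one can take $j=1$. Then $M$ is empty, $x_1=1$ and $D=\log_{\wE}(1)$.

\subsection{Unit module and class module}
We keep the letters $\Gamma$, $M$, $N$, $D$, $x_i$ for the images of these objects under $\F_q[z]\rightarrow k$. The maps $\pi_k$ commute with this change of coefficients, so by linearity
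\begin{equation}\label{eq:pi}
\pi_k((\theta I_\ell-\Gamma)y)=\sum_{i=1}^\ell\varphi_{y_i}(x_i)\in k[\theta]^m\qquad\text{for } y\in k[\theta]^\ell.
\end{equation}

\begin{prop}\label{prop:pres}
Regard $M$ as a map $k[\theta]^\ell\rightarrow k[\theta]^h$. Then $\coker M\simeq H_k$, and $y\mapsto Ny$ is an isomorphism from $\ker M$ onto $U_k$. For $y\in\ker M$ we have $\exp_\varphi(Ny)=\sum_i\varphi_{y_i}(x_i)$.
\end{prop}

\begin{proof}
The matrix $I_\ell-\theta^{-1}\Gamma$ is invertible over $\Pow{k}$. Applying $\theta I_\ell-\Gamma$ to the decomposition $\Laur{k}^\ell=k[\theta]^\ell\oplus\theta^{-1}\Pow{k}^\ell$ therefore gives
\[\Laur{k}^\ell=(\theta I_\ell-\Gamma)k[\theta]^\ell\oplus\Pow{k}^\ell.\]
The first summand lies in $X_k$, so $X_k=(\theta I_\ell-\Gamma)k[\theta]^\ell\oplus X_k^\circ$. By \eqref{eq:bij} and \eqref{eq:pi}, the map $\pi_k$ induces an isomorphism
\[X_k/(\theta I_\ell-\Gamma)k[\theta]^\ell\simeq V_k/k[\theta]^m.\]
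It sends the class of $(0,\theta^ju)$ to that of $\exp_\varphi(u)$. Dividing by all these classes gives $\coker M\simeq H_k$. Moreover, $u$ lies in $U_k$ exactly when $(0,\theta^ju)=(My,\theta^jNy)$ for some $y\in k[\theta]^\ell$, and this $y$ is unique. The last assertion is then \eqref{eq:pi}.
\end{proof}

\begin{cor}\label{cor:H}
The module $H_{\F_q[z]}$ is finite-dimensional over $\F_q$, and $H(\wE;\wo)=0$.
\end{cor}

\begin{proof}
Let $C$ be the cokernel of $M$ over $A[z]$, so that $H_k\simeq k\otimes_{\F_q[z]}C$ in all four cases. The leftmost $h\times h$ minor of $M$ kills $C$ and is monic in $\theta$, so $C$ is finitely generated over $\F_q[z]$. For $z\mapsto0$ the exponential is the identity, so $C/zC=0$. Hence $C$ is a torsion $\F_q[z]$-module.
\end{proof}

The next statement is a class formula for an arbitrary ``logarithm'' $\lambda$.

\begin{prop}\label{prop:reg}
Assume that $k$ is a field. Then $H_k$ is a finitely generated torsion $k[\theta]$-module, $U_k$ is free of rank $m$, and every basis $(u_1,\ldots,u_m)$ of $U_k$ has non-zero determinant.

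Let $\mathscr{K}$ be a field containing $k[\theta]$, and let $\lambda:k[\theta]^m\rightarrow\mathscr{K}^m$ be an additive map with $\lambda(\varphi_a(x))=a\lambda(x)$ for all $a\in k[\theta]$ and all $x$. Then
\[\det\begin{pmatrix}M\\ \lambda(x_1)\ \cdots\ \lambda(x_\ell)\end{pmatrix}=\frac{\det\left(\lambda(\exp_\varphi(u_1)),\ldots,\lambda(\exp_\varphi(u_m))\right)}{\sgn(\det(u_1,\ldots,u_m))}\,[H_k]_{k[\theta]}.\]
\end{prop}

\begin{proof}
By \eqref{eq:D}, the image of $D$ in $\Laur{k}$ is non-zero and has sign $1$, so $M$ has rank $h$. As $k[\theta]$ is a principal ideal domain, $\coker M$ is torsion and $\ker M$ is a free direct summand of $k[\theta]^\ell$ of rank $m$. Proposition \ref{prop:pres} transfers these facts to $H_k$ and $U_k$.

Choose $G\in\operatorname{GL}_\ell(k[\theta])$ whose last $m$ columns form the basis of $\ker M$ that $N$ sends to $(u_1,\ldots,u_m)$. Then $MG=(M_0\ \ 0)$, where $M_0$ is a square matrix with cokernel $H_k$. Thus $\det M_0/\det G=\alpha[H_k]_{k[\theta]}$ for some $\alpha\in k^\ast$. Multiplication on the right by $G$ makes both the matrix of \eqref{eq:D} and the matrix of the statement block triangular. Using the last assertion of Proposition \ref{prop:pres}, we find
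\begin{align}
D&=\alpha\,[H_k]_{k[\theta]}\det(u_1,\ldots,u_m),\label{eq:inf}\\
\det\begin{pmatrix}M\\ \lambda(x_1)\ \cdots\ \lambda(x_\ell)\end{pmatrix}&=\alpha\,[H_k]_{k[\theta]}\det\left(\lambda(\exp_\varphi(u_1)),\ldots,\lambda(\exp_\varphi(u_m))\right).\notag
\end{align}
By \eqref{eq:inf}, $\det(u_1,\ldots,u_m)$ is non-zero and has sign $\alpha^{-1}$.
\end{proof}

\subsection{The \texorpdfstring{$L$}{L}-series}
We return to $k=\F_q[z]$ and identify $D$ with the Euler product. For monic $a\in A$, let $\RR_a$ be the $A[z]$-submodule of $K\zz$ generated by the determinants
\[\det(\log_{\wE}(y_1),\ldots,\log_{\wE}(y_m)),\qquad y_1,\ldots,y_m\in\Lambda_a.\]

\begin{lem}\label{lem:R}
For every monic $a\in A$ we have $g_aD\in\RR_a$.
\end{lem}

\begin{proof}
Laplace expansion along the last $m$ rows in Lemma \ref{lem:D} shows that $D\in\RR_1$. It is therefore enough to prove that $g_a\RR_1\subseteq\RR_a$.

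Take $y_1,\ldots,y_m\in\Lambda$, and let $(f_\nu)$ be a family in $\Lambda$ lifting an $\F_q[z]$-basis of $\Lambda/\Lambda_a$. Write
\[\wE_\theta(f_i)=\sum_\nu T_{\nu i}f_\nu+f_i',\qquad y_i=\sum_\nu S_{\nu i}f_\nu+y_i',\]
with $f_i',y_i'\in\Lambda_a$ and with matrices $T$, $S$ over $\F_q[z]$. Then $g_a=\det(\theta I-T)$. Let $F$, $F'$, $Y$, $Y'$ be the matrices whose columns are the images under $\log_{\wE}$ of the $f_i$, $f_i'$, $y_i$, $y_i'$. By \eqref{eq:fe} we have $F'=F(\theta I-T)$ and $Y'=Y-FS$. Adding $F$ times the first block row to the second gives
\[g_a\det Y=\det\begin{pmatrix}\theta I-T&-S\\ 0&Y\end{pmatrix}=\det\begin{pmatrix}\theta I-T&-S\\ F'&Y'\end{pmatrix}.\]
The right-hand side lies in $\RR_a$, again by expansion along the last $m$ rows.
\end{proof}

\begin{theoreme}\label{thm:euler}
The product $\prod_Qz_Q(\wE/\wo)$ over all primes converges $z$-adically to $D$. Consequently \eqref{eq:main} holds.
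\end{theoreme}

\begin{proof}
Fix $\mu\geq1$, and choose a monic $b\in A$ with $bl_i\in M_d(\oo)$ for all $i<\mu$. Let $\Sigma$ be any finite set of primes containing those that divide $b$, and put $a=(b\prod_{Q\in\Sigma}Q)^e$. Since $a\in A'$, we have $\Lambda_a=aA[z]^m$.

If $y\in\Lambda_a$ and $1\leq i<\mu$, then $\tau^i(y)\in\Lambda_{a^2}$, so $l_i\tau^i(y)\in\Lambda_a$. Hence $\log_{\wE}(y)$ lies in $aA[z]^m+z^\mu K\zz^m$, and Lemma \ref{lem:R} gives
\[a^{-m}g_aD\in A[z]+z^\mu K\zz.\]
On the other hand, $g_a$ and $a^m$ are monic of the same degree in $\theta$, so \eqref{eq:D} gives
\[a^{-m}g_aD\in1+\theta^{-1}\Pow{\F_q[z]}.\]
Since $A\cap\theta^{-1}\Pow{\F_q}=0$, comparing coefficients of powers of $z$ yields $a^{-m}g_aD\equiv1\pmod{z^\mu}$. By Lemma \ref{lem:local}, this says that $D\equiv\prod_{Q\in\Sigma}z_Q(\wE/\wo)\pmod{z^\mu}$.
\end{proof}

\begin{rem}
The $\infty$-adic class formulas of \cite{Taelman,Fang,Dem} for $E$ and $\wE$ follow, although we do not use them. Let $r\geq1$ bound the degree of $E_\theta$ in $\tau$. The coefficient of $\theta^{m\deg Q-i}$ in $g_Q$ has degree at most $ri$ in $z$. By Theorem \ref{thm:euler}, for each $\mu$ almost all $Q$ satisfy $g_Q\equiv Q^m\pmod{z^\mu}$, and then $v_\infty(g_Q/Q^m-1)\geq\mu/r$. So the product also converges to $D$ in $\T_z(K_\infty)$, and \eqref{eq:inf} is the class formula.
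\end{rem}

\section{The \texorpdfstring{$P$}{P}-adic case}\label{s:padic}

\subsection{The \texorpdfstring{$P$}{P}-adic logarithm}\label{ss:log}
Call a series in $K_P\zz$ entire if its radius of convergence is infinite. The entire series form a subring of $\T_z(K_P)$.

\begin{lem}\label{lem:conv}
Let $y\in\Lambda_P$. The sum $\log_{\wE}(y)=\sum_iz^il_i\tau^i(y)$ converges in $\T_z(K_P)^m$ and has entire coordinates. Its value at $z=1$ is the $P$-adically convergent sum $\log_{E,P}(y(1)):=\sum_il_i\tau^i(y(1))$.
\end{lem}

\begin{proof}
The degree in $z$ of $l_i\tau^i(y)$ is at most that of $y$. By Lemma \ref{lem:den}, its $P$-adic valuation is at least $q^i-ei$, up to the bounded error caused by the change of coordinates. All three claims follow.
\end{proof}

Put $g=g_P^e$. By the Cayley--Hamilton theorem, $\wE_g(\Lambda)\subseteq\Lambda_P$. Following \cite{Lucas}, we define
\begin{align*}
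\Log_{\wE,P}(x)&=g^{-1}\log_{\wE}(\wE_g(x))\in\widetilde{K_P}^{\,m}&&\text{for } x\in\Lambda,\\
\Log_{E,P}(x)&=g(1)^{-1}\log_{E,P}(E_{g(1)}(x))\in K_P^m&&\text{for } x\in\oo^d,
\end{align*}
and we extend the first map to $\wo^{\,d}$ by $\F_q(z)$-linearity.

As $g_P$ is monic in $\theta$, neither $g_P(0)$ nor $g_P(1)$ is zero. So $\mathscr{T}=\T_z(K_P)[1/g_P]$ is a subring of $K_P\zz$, and it has two ring homomorphisms
\[\iota:\mathscr{T}\rightarrow\widetilde{K_P},\qquad\operatorname{ev}:\mathscr{T}\rightarrow K_P,\]
which extend the inclusion of $\T_z(K_P)$ and the evaluation at $z=1$.

\begin{lem}\label{lem:Log}
For every $x\in\Lambda$, the formal series $\log_{\wE}(x)$ belongs to $\mathscr{T}^m$, and
\[\iota(\log_{\wE}(x))=\Log_{\wE,P}(x),\qquad\operatorname{ev}(\log_{\wE}(x))=\Log_{E,P}(x(1)).\]
The map $\Log_{\wE,P}$ is $\F_q(z)[\theta]$-linear on $\wE(\wo)$, and $\Log_{E,P}$ is $A$-linear on $E(\oo)$.
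\end{lem}

\begin{proof}
By \eqref{eq:fe} we have $\log_{\wE}(x)=g^{-1}\log_{\wE}(y)$ with $y=\wE_g(x)\in\Lambda_P$, and $y(1)=E_{g(1)}(x(1))$. Lemma \ref{lem:conv} now gives the first sentence. Linearity follows by applying $\iota$ and $\operatorname{ev}$ to \eqref{eq:fe}.
\end{proof}

\subsection{The \texorpdfstring{$P$}{P}-adic \texorpdfstring{$L$}{L}-series}

\begin{theoreme}\label{thm:entire}
The product $L_P(\wE/\wo)$ converges $z$-adically in $K\zz$ to a $P$-adically entire series. In particular, $L_P(\wE/\wo)\in\T_z(K_P)$.
\end{theoreme}

\begin{proof}
By Theorem \ref{thm:euler} and Lemma \ref{lem:local}, the product converges to $P^{-m}g_PD$. This lies in $P^{-m}\RR_P$ by Lemma \ref{lem:R}, and every element of $\RR_P$ is entire by Lemma \ref{lem:conv}.
\end{proof}

For earlier results on convergence beyond the unit disc, see \cite{An,CG,CGL}.

\subsection{The \texorpdfstring{$P$}{P}-adic class formula}

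\begin{theoreme}[$P$-adic class formula]\label{thm:cf}
We have
\begin{align*}
z_P(\wE/\wo)\,L_P(\wE/\wo)&=R_P(U(\wE;\wo)),\\
z_P(E/\oo)\,L_P(E/\oo)&=R_P(U(E;\oo))\,[H(E;\oo)]_A.
\end{align*}
\end{theoreme}

\begin{proof}
The identity \eqref{eq:main} reads
\[\frac{P^m}{g_P}\,L_P(\wE/\wo)=\det\begin{pmatrix}M\\ \log_{\wE}(x_1)\ \cdots\ \log_{\wE}(x_\ell)\end{pmatrix}.\]
By Theorem \ref{thm:entire} and Lemma \ref{lem:Log}, both factors on the left and all entries on the right lie in $\mathscr{T}$.

Apply $\operatorname{ev}$. The left-hand side becomes $z_P(E/\oo)L_P(E/\oo)$. By Lemma \ref{lem:Log}, the right-hand side becomes the determinant of Proposition \ref{prop:reg} for $k=\F_q$, $z\mapsto1$, $\mathscr{K}=K_P$ and $\lambda=\Log_{E,P}$. This proves the second formula.

Apply $\iota$ instead, and use Proposition \ref{prop:reg} for $k=\F_q(z)$, $\mathscr{K}=\widetilde{K_P}$ and $\lambda=\Log_{\wE,P}$. Since $H(\wE;\wo)=0$ by Corollary \ref{cor:H}, we obtain the first formula.
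\end{proof}

\begin{rem}\label{rem:stark}
In \cite{Lucas} the right-hand side of the second formula is also written as $R_P(U_{\operatorname{St}})$, where the module of Stark units $U_{\operatorname{St}}\subseteq U(E;\oo)$ is the image of $U_{\F_q[z]}$ under $z\mapsto1$. To recover this form, apply the snake lemma to $M$ and multiplication by $z-1$. By Proposition \ref{prop:pres}, this gives an exact sequence of $A$-modules
\[0\longrightarrow U(E;\oo)/U_{\operatorname{St}}\longrightarrow H_{\F_q[z]}\xrightarrow{\,z-1\,}H_{\F_q[z]}\longrightarrow H(E;\oo)\longrightarrow0.\]
They are finite-dimensional by Corollary \ref{cor:H}, so $[U(E;\oo)/U_{\operatorname{St}}]_A=[H(E;\oo)]_A$. Replacing a basis of $U(E;\oo)$ by a basis of $U_{\operatorname{St}}$ multiplies the regulator by this polynomial. Hence $R_P(U_{\operatorname{St}})=R_P(U(E;\oo))[H(E;\oo)]_A$.
\end{rem}

\section{The multi-variable setting}\label{s:variables}

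An Anderson $A_s$-module over $\os$ is a homomorphism of $k_s$-algebras $E:A_s\rightarrow M_d(\os)\{\tau\}$ with $(\partial_E(\theta)-\theta I_d)^d=0$, where $\tau$ is now $k_s$-linear. We prove Theorem \ref{thm:C}.

\subsection{The class formula}
In Sections \ref{s:notation} to \ref{s:padic}, take $k_s$ as the field of coefficients. That is, replace $\F_q$, $A$, $K$, $\oo$, $L$, $K_\infty$, $K_P$ by
\[k_s,\quad A_s,\quad k_s(\theta),\quad\os,\quad L\otimes_Kk_s(\theta),\quad\Laur{k_s},\quad K_{s,P},\]
while keeping the primes $P$, $Q$ and the indices $a$ of $\Lambda_a$, $g_a$, $\RR_a$ in $\F_q[\theta]$. The linear algebra never used that the field of coefficients is finite. Three points depend on the nature of $\tau$ or on the set of primes.
\begin{enumerate}
\item Proposition \ref{prop:exp} holds in this setting by \cite[Section 2]{Dem}. The growth condition can also be read from the recursion
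\[(\theta^{q^i}-\theta)^ed_i=\sum_{\nu\geq1}E_{\theta^e,\nu}\,\tau^\nu(d_{i-\nu}).\]
It shows that, for large $i$, the term $v_\infty(d_i)/q^i$ exceeds the least of the $\deg_\tau E_{\theta^e}$ preceding terms by at least $1/2$.
\item Lemma \ref{lem:local}, Theorem \ref{thm:euler} and Lemma \ref{lem:conv} use the inclusion $\tau(\Lambda_a)\subseteq\Lambda_{a^q}$. It still holds, because $\tau(a)=a^q$ for $a\in\F_q[\theta]$.
\item The denominator $b$ in the proof of Theorem \ref{thm:euler} must be taken in $\F_q[\theta]$. Lemma \ref{lem:den}, whose proof is unchanged, provides such a $b$.
\end{enumerate}
The proofs of Theorems \ref{thm:entire} and \ref{thm:cf} therefore apply word for word, which gives Theorem \ref{thm:C}(1).

\subsection{The integral level}
Assume that $E_\theta$ has coefficients in $M_d(\oo[t_1,\ldots,t_s])$. Computing $g_Q$ in an $\F_q$-basis of $(\oo/Q\oo)^d$ shows that $g_Q\in A[t_1,\ldots,t_s,z]$. Since $g_Q(0)=Q^m$, every local factor $Q^m/g_Q$ lies in $K[t_1,\ldots,t_s]\zz$, and so does the $z$-adic limit $L_P(\wE/\widetilde{\os})$. By Theorem \ref{thm:C}(1), its coefficients tend to $0$ in $K_{s,P}$. The valuation of $K_{s,P}$ restricts to the Gauss valuation on $K[t_1,\ldots,t_s]$. Hence the series belongs to the Tate algebra over $K_P$ in $t_1,\ldots,t_s,z$, and evaluating at $z=1$ completes the proof of Theorem \ref{thm:C}(2). \qed

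\end{document}
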